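\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\shD}{\mathscr{D}}
\newcommand{\DR}{\textup{DR}}
\newcommand{\Kos}{\textup{Kos}}
\newcommand{\an}{\textup{an}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Log $\shD$-modules and the comparison theorem]
{Log $\shD$-modules and a short proof of the comparison theorem}
\author{Claude}
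\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the comparison theorem of Wu and Zhou for log de Rham
complexes of lattices in regular holonomic $\shD$-modules. The original proof
rests on Sabbah's theory, which provides $b$-functions that are products of
linear forms. We show that an arbitrary nonzero $b$-function is enough, and we
obtain one by Bernstein's classical argument.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $X$ is a smooth complex algebraic variety of dimension $n$, $D$ is a
reduced normal crossing divisor on $X$, and $j\colon U\hookrightarrow X$ is the
inclusion of its complement. We write $\shD_{X,D}\subseteq\shD_X$ for the sheaf
of rings generated by $\sO_X$ and the vector fields logarithmic along $D$. A
\emph{lattice} of a coherent $\shD_U$-module $\cM_U$ is a coherent
$\shD_{X,D}$-submodule $\cM\subseteq j_*\cM_U$ with $\cM|_U=\cM_U$. It need not
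be coherent over $\sO_X$. Modules are algebraic, while (log) de Rham complexes
are formed on $X^\an$; see \eqref{eq:dr}.

\subsection{The comparison theorem for lattices}
Our purpose is to give a simple proof of the main theorem of Wu and Zhou
\cite[Theorem 1.1]{WZ}, from which they derive a log index theorem and a
Riemann-Roch type formula.

\begin{theorem}[Wu-Zhou]\label{thm:main}
Suppose that $\cM$ is a lattice of a regular holonomic $\shD_U$-module $\cM_U$.
There is an integer $q_0>0$ such that the natural morphism
\[\DR_{X,D}(\cM(qD))\longrightarrow Rj_*\DR_U(\cM_U)\]
is a quasi-isomorphism whenever $q\ge q_0$.
\end{theorem}

As in \cite{WZ}, regularity serves only to identify $\DR_X(j_*\cM_U)$ with
$Rj_*\DR_U(\cM_U)$. The statement to be proved is the following one, which also
covers twists with unequal coefficients along the components of $D$.

\begin{theorem}\label{thm:hol}
Suppose that $\cM$ is a lattice of a holonomic $\shD_U$-module $\cM_U$. There is
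an integer $q_0>0$ such that, for every lattice $\cN$ of $\cM_U$ containing
$\cM(q_0D)$, the inclusion
\[\DR_{X,D}(\cN)\longrightarrow \DR_X(j_*\cM_U)\]
is a quasi-isomorphism.
\end{theorem}

For locally free lattices such comparisons go back to Deligne \cite{Del}; see
\cite{CN} for an approach by $b$-functions that allows certain free divisors.

For general lattices, write locally $D=(x_1\cdots x_k=0)$ and
$\theta_i=x_i\pa_{x_i}$. A \emph{$b$-function} of $\cM$ is a polynomial $b$ with
$b(\theta_1,\dots,\theta_k)\cM\subseteq\cM(-D)$. The proof in \cite{WZ} observes
that $\cM(qD)/\cM((q-1)D)$ has acyclic log de Rham complex if
$b(q,\dots,q)\neq0$. The difficulty is that for $k\geq 2$ a nonzero polynomial
can vanish on the whole diagonal. To exclude this, Wu and Zhou construct a
$b$-function that is a product of linear forms with nonnegative slopes. Their
construction uses Sabbah's theory \cite{Sab,Sab2}: the existence of a fan adapted
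to a good multi-filtration, the goodness of the saturated filtration, and a
Bernstein-Sato polynomial along each ray of the fan.

A later proof by Wu \cite[Theorem 1.2]{Wu}, which also treats $j_!$, passes
through relative holonomic $\shD$-modules and again uses Sabbah's $b$-functions.
Sabbah's theory has been reworked by Bahloul \cite{Bah} with analytic Gr\"obner
fans, and by Davis and Yang \cite{DY}, whose existence theorem relies on
resolution of turning points. The proof below needs no form of this theory, and
no information on the zeros of $b$.

\subsection{Sketch of the proof}
Let $b$ be any nonzero $b$-function. Rather than showing that the diagonal is not
contained in the zero locus of $b$, we move to a parallel line. Pick $\vb\in\Z^k$
such that $b$ vanishes at none of the points $\vb+(l,\dots,l)$, $l=1,2,\dots$.
Then each germ of
\[j_*\cM_U\big/\,x_1^{-v_1}\cdots x_k^{-v_k}\cM\]
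is killed by a polynomial in $\theta_1,\dots,\theta_k$ with nonzero constant
term. This property forces the log de Rham complex to be acyclic and, unlike
acyclicity itself, \emph{it passes to quotients}. Since $j_*\cM_U/\cM(qD)$ is
such a quotient for $q\geq\max_i v_i$, the theorem follows.

This shift, followed by the passage to a quotient, is the step that we have not
found in the literature. The other steps adapt known ideas. The vanishing
criterion (Lemma \ref{lem:kos}) is the Koszul argument of \cite[\S4.3]{WZ}. It
amounts to localizing at a maximal ideal of $\C[\theta_1,\dots,\theta_k]$, a
device that is also used systematically in \cite{DY}. To get a nonzero $b$ we run
Bernstein's argument \cite{Ber} with several parameters, as Lichtin \cite{Lic}
did for polynomials, and then substitute $-\pa_{x_i}x_i$ for the parameters,
following Malgrange \cite{Mal}.

\subsection{Outline of the paper}
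Section \ref{sec:pre} states the two textbook theorems that we quote and fixes
the local setting. Section \ref{sec:proof} constructs the $b$-function and proves
Theorems \ref{thm:main} and \ref{thm:hol}.

\section{Preliminaries on $\shD_{X,D}$-modules}\label{sec:pre}
The log de Rham complex of a left $\shD_{X,D}$-module $\cN$ is
\begin{equation}\label{eq:dr}
\DR_{X,D}(\cN)=\big[\cN^\an\to\Omega^1_{X^\an}(\log D)\otimes\cN^\an\to\cdots\to
\Omega^n_{X^\an}(\log D)\otimes\cN^\an\big],
\end{equation}
placed in degrees $-n,\dots,0$. Local equations of $D$ act invertibly on
$j_*\cM_U$, so $\DR_{X,D}(j_*\cM_U)$ is the ordinary de Rham complex
$\DR_X(j_*\cM_U)$.

\subsection{Direct images under open embeddings}
We quote two facts about ordinary $\shD$-modules. Both are also used in
\cite{WZ}.

\begin{theorem}[Bernstein; see {\cite[Theorem 3.2.3]{HTT}}]\label{thm:ber}
Let $Y$ be a smooth affine variety over an algebraically closed field $K$ of
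characteristic zero, and let $V\subseteq Y$ be the nonvanishing locus of a
regular function. The direct image on $Y$ of a holonomic $\shD_V$-module is
holonomic. In particular, its global sections form a finitely generated
$\Gamma(Y,\shD_Y)$-module.
\end{theorem}

The reference takes $K=\C$. That case is sufficient here, because the statement
is purely algebraic and we apply it only to an algebraic closure of
$\C(s_1,\dots,s_k)$, which is isomorphic to $\C$ as a field.

\begin{theorem}[see {\cite[Theorem 7.1.1]{HTT}}]\label{thm:reg}
If $\cM_U$ is regular holonomic, then the natural morphism
$\DR_X(j_*\cM_U)\to Rj_*\DR_U(\cM_U)$ is a quasi-isomorphism.
\end{theorem}

\subsection{Lattices in local coordinates}\label{sec:local}
We call $(X,D)$ a \emph{chart} if $X$ is affine and has regular functions
$x_1,\dots,x_n$ such that the $dx_i$ form a basis of $\Omega^1_X$ and $D$ is
defined by $f=x_1\cdots x_k$. Every pair $(X,D)$ has an \'etale cover by finitely
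many charts. On a chart we write
\[\pa_i=\pa_{x_i},\qquad
\theta=(\theta_1,\dots,\theta_k)=(x_1\pa_1,\dots,x_k\pa_k),\qquad
\one=(1,\dots,1)\in\Z^k,\]
and we let $\bs=(s_1,\dots,s_k)$ be indeterminates. Put $\shD=\Gamma(X,\shD_X)$.
Its subring $A=\Gamma(X,\shD_{X,D})$ is generated by $\sO(X)$ and the commuting
vector fields
\[(\delta_1,\dots,\delta_n)=(\theta_1,\dots,\theta_k,\pa_{k+1},\dots,\pa_n).\]

For a lattice $\cM$, the $A$-module $M=\Gamma(X,\cM)$ is finitely generated, and
$\wt M=M[1/f]$ is the module of sections of $j_*\cM_U$. For $\vb\in\Z^k$ put
$x^{\vb}=x_1^{v_1}\cdots x_k^{v_k}$. We have the operator identity
\begin{equation}\label{eq:conj}
g(\theta+\vb)\,x^{-\vb}=x^{-\vb}\,g(\theta)\qquad (g\in\C[\bs]).
\end{equation}
Thus conjugation by $x^{\vb}$ preserves $A$, and $x^{-\vb}M\subseteq\wt M$ is
again a finitely generated $A$-module. The lattice $\cM(qD)$ corresponds to
$f^{-q}M$.

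A subscript $p\in X^\an$ always denotes an \emph{analytic} stalk. So $\sO_p$ and
$\shD_p$ consist of germs of holomorphic functions and differential operators,
and $M_p=\sO_p\otimes_{\sO(X)}M$. As $\sO_p$ is flat over $\sO(X)$, we have
$M_p\subseteq\wt M_p=M_p[1/f]$.

\subsection{Koszul complexes}
For a vector space $Q$ with commuting actions of $\delta_1,\dots,\delta_n$, let
$\Kos(Q)$ be the complex $Q\otimes_\C\bigwedge^\bullet\C^n$ with differential
$d=\sum_i\delta_i\otimes (e_i\wedge{-})$, placed in degrees $-n,\dots,0$. The
functor $\Kos$ is exact. On a chart, the basis of $\Omega^1_X(\log D)$ dual to
the $\delta_i$ identifies the stalk of $\DR_{X,D}(\cN)$ at any point $p$ with
$\Kos(\cN_p)$.

\begin{lemma}\label{lem:kos}
Assume that each element of $Q$ is killed by $B(\theta)$ for some $B\in\C[\bs]$
with $B(0)\neq0$. Then $\Kos(Q)$ is acyclic.
\end{lemma}
\begin{proof}
Contraction $\iota_i$ with the $i$-th dual basis vector satisfies
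$d\iota_i+\iota_id=\delta_i$. Hence $\theta_1,\dots,\theta_k$ act as zero on
cohomology. A cocycle $z$ has finitely many components in $Q$. Multiplying the
corresponding polynomials, we find $B$ with $B(\theta)z=0$ and $B(0)\ne0$. Then
$B(0)[z]=[B(\theta)z]=0$.
\end{proof}

\section{Logarithmic comparison for lattices}\label{sec:proof}
In \S\ref{sec:fe} and \S\ref{sec:bf}, $(X,D)$ is a chart and $\cM$ is a lattice
of a holonomic $\shD_U$-module $\cM_U$.

\subsection{Bernstein's functional equation}\label{sec:fe}
Let $\wt M[\bs]x^{\bs}$ be the space $\C[\bs]\otimes_\C\wt M$, written with a
formal symbol $x^{\bs}$. It is a module over $\shD[\bs]$, in which the $s_i$ are
central. Functions and $\pa_{k+1},\dots,\pa_n$ act through $\wt M$, and
\begin{equation}\label{eq:action}
\pa_i(ux^{\bs})=(\pa_iu+s_ix_i^{-1}u)\,x^{\bs}\qquad(i\le k).
\end{equation}
The submodules $G_r=\shD[\bs]\cdot(f^{-r}Mx^{\bs})$, $r\geq0$, form an increasing
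chain with union $\wt M[\bs]x^{\bs}$.

\begin{lemma}\label{lem:fe}
There are $r\ge0$ and a nonzero $c\in\C[\bs]$ with $c(\bs)G_{r+1}\subseteq G_r$.
\end{lemma}
\begin{proof}
We have $(\theta_iu)x^{\bs}=(\theta_i-s_i)(ux^{\bs})$. So if $u_1,\dots,u_m$
generate $f^{-r}M$ over $A$, then $u_1x^{\bs},\dots,u_mx^{\bs}$ generate $G_r$
over $\shD[\bs]$. Thus every $G_r$ is finitely generated.

Let $K$ be an algebraic closure of $\C(\bs)$. The module
$K\otimes_{\C[\bs]}\wt M[\bs]x^{\bs}$ consists of the sections of the
$\shD_{U_K}$-module obtained from $\cM_U$ by extending scalars to $K$ and
twisting by the rank one connection $d+\sum_i s_i\,dx_i/x_i$. Neither operation
changes the dimension of the characteristic variety, so this $\shD_{U_K}$-module
is holonomic. By Theorem \ref{thm:ber}, its sections are finitely generated over
$K\otimes_\C\shD$. Hence the exhaustive chain of submodules
$K\otimes_{\C[\bs]}G_r$ is stationary, and $G_{r+1}/G_r$ is a torsion
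$\C[\bs]$-module for some $r$. Choose $c\ne0$ killing a finite set of
$\shD[\bs]$-generators of this quotient. Being central, $c$ kills all of it.
\end{proof}

\subsection{A nonzero $b$-function for a lattice}\label{sec:bf}

\begin{prop}\label{prop:b}
There is a nonzero $b\in\C[\bs]$ such that $b(\theta)M_p\subseteq fM_p$ for every
$p\in X^\an$.
\end{prop}
\begin{proof}
Take $r$ and $c$ from Lemma \ref{lem:fe}, and fix $p$. Formula \eqref{eq:action}
makes $\wt M_p[\bs]x^{\bs}$ a $\shD_p[\bs]$-module. Any $u\in f^{-r-1}M_p$ is an
$\sO_p$-linear combination of elements of $f^{-r-1}M$, so the lemma gives
$c(\bs)ux^{\bs}\in\shD_p[\bs]\cdot(f^{-r}M_p\,x^{\bs})$. By moving
$\pa_1,\dots,\pa_k$ to the left, we can write each operator in $\shD_p[\bs]$ as
$P_0+\sum_{i=1}^k\pa_iP_i$, where $P_0$ involves only $\sO_p$, $\bs$ and
$\pa_{k+1},\dots,\pa_n$. Such a $P_0$ preserves $(f^{-r}M_p)[\bs]x^{\bs}$.
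Therefore
\begin{equation}\label{eq:split}
c(\bs)ux^{\bs}\in (f^{-r}M_p)[\bs]x^{\bs}
+\sum_{i=1}^k\pa_i\big(\wt M_p[\bs]x^{\bs}\big).
\end{equation}

Define a $\C$-linear map
\[\pi\colon\wt M_p[\bs]x^{\bs}\to\wt M_p,\qquad
\pi\big(g(\bs)wx^{\bs}\big)=g(-\theta-\one)w\qquad(g\in\C[\bs],\ w\in\wt M_p).\]
It sends the first term of \eqref{eq:split} into $f^{-r}M_p$, which is stable
under the $\theta_i$. It kills the other terms, because $\theta_i+1=\pa_ix_i$
gives
\[\pi\big(\pa_i(g(\bs)wx^{\bs})\big)
=g(-\theta-\one)\big(\pa_iw-(\theta_i+1)x_i^{-1}w\big)=0.\]
Hence $c(-\theta-\one)f^{-r-1}M_p\subseteq f^{-r}M_p$. Put $b(\bs)=c(r\one-\bs)$,
a nonzero polynomial independent of $p$. By \eqref{eq:conj} we have
$c(-\theta-\one)f^{-r-1}=f^{-r-1}b(\theta)$, and the assertion follows.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:hol}}\label{sec:end}
We begin with Theorem \ref{thm:hol}. An \'etale map is a local isomorphism in the
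analytic topology. Pulling back along it preserves holonomicity and lattices, and
commutes with $j_*$. We may therefore assume that $(X,D)$ is a chart, and in
general take the largest of the resulting integers $q_0$ over a finite cover.

Let $b$ be as in Proposition \ref{prop:b}. Since $b\neq0$, there is $\vb\in\Z^k$
with $b(\vb)\neq0$. The one-variable polynomial $l\mapsto b(\vb+l\one)$ is then
nonzero, so it has finitely many roots. After adding a large multiple of $\one$
to $\vb$, we have
\begin{equation}\label{eq:ray}
b(\vb+l\one)\neq0\qquad\text{for all integers } l\ge1.
\end{equation}
We show that $q_0=\max(1,v_1,\dots,v_k)$ has the required property.

Fix $p\in X^\an$ and put $L=x^{-\vb}M_p$. By \eqref{eq:conj} and Proposition
\ref{prop:b},
\[b(\theta+\vb+l\one)\,f^{-l}L=f^{-l}x^{-\vb}\,b(\theta)M_p\subseteq f^{-l+1}L\]
for every $l$. Consequently, for each $m\ge1$,
\[B_m(\theta)\,f^{-m}L\subseteq L,\qquad\text{where}\quad
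B_m(\bs)=\prod_{l=1}^m b(\bs+\vb+l\one),\]
and $B_m(0)\neq0$ by \eqref{eq:ray}.

Now let $\cN$ be a lattice containing $\cM(q_0D)$. Then
$L\subseteq f^{-q_0}M_p\subseteq\cN_p$. As $\wt M_p=\bigcup_m f^{-m}L$, each
element of $\wt M_p/\cN_p$ is killed by some $B_m(\theta)$. By Lemma
\ref{lem:kos}, the complex $\Kos(\wt M_p/\cN_p)$ is acyclic. It is the cokernel
of the inclusion
\[\DR_{X,D}(\cN)_p=\Kos(\cN_p)\longrightarrow\Kos(\wt M_p)=\DR_X(j_*\cM_U)_p,\]
which is therefore a quasi-isomorphism. Since $q_0$ does not depend on $p$, this
proves Theorem \ref{thm:hol}.

For Theorem \ref{thm:main}, take $\cN=\cM(qD)$ with $q\ge q_0$ and compose with
the quasi-isomorphism of Theorem \ref{thm:reg}. \qed

\begin{remark}
Theorem \ref{thm:main} is stated in \cite{WZ}, as here, for algebraic
$\shD$-modules. A variant for analytic $\shD$-modules is mentioned in
\cite[\S1.4]{WZ} and proved on relatively compact open sets in \cite{Wu}. The
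arguments of \S\ref{sec:bf} and \S\ref{sec:end} apply locally in that setting
once a nonzero functional equation is known. Our proof of Lemma \ref{lem:fe} is
algebraic, however, and we do not offer a simpler proof of its analytic
counterpart, which goes back to Sabbah \cite{Sab,Sab2}.
\end{remark}

\end{document}
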